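\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A direct count of neighbourhoods in graphs of bounded twin-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu(d,k)$ be the largest number of distinct neighbourhoods that a graph of twin-width at most~$d$ can have on a set of $k$ vertices. Bonnet, Foucaud, Lehtil\"a and Parreau [European J.\ Combin.~'24] proved that $\nu(d,k)\leqslant (d+2)2^{d+1}k$. We prove this by a direct count, with no induction and no change to the graph: each non-trivial neighbourhood is specified by one of $k-1$ contractions, one of $d+1$ parts, and $d+1$ bits. One further observation gives
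$$\nu(d,k)\leqslant (d+2)2^{d}(k-1)+2,$$
and a simple construction shows that the coefficient $(d+2)2^d$ is optimal for every $d\geqslant 2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this note is to explain, as simply as possible, why graphs of bounded twin-width have linear neighbourhood complexity. The argument uses only the definition of twin-width, and it also leads to the best possible constant.

\paragraph{Twin-width.}
A graph has twin-width at most $d$ if its vertices can be merged into one part, two parts at a time, so that each part is always complete or anticomplete to all but at most $d$ of the others. Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW} introduced this invariant. They showed that it is bounded on proper minor-closed classes and on classes of bounded clique-width, and that first-order model checking is tractable when such a sequence of merges is given.

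\paragraph{Neighbourhood complexity.}
For a set $X$ of vertices of a graph $G$, an \emph{$X$-neighbourhood} is a set of the form $N(v)\cap X$ with $v\in V(G)$. We write $\nu(d,k)$ for the largest possible number of $X$-neighbourhoods when $|X|=k$ and $G$ has twin-width at most $d$. Bounds that are linear in $k$ have applications to kernelisation~\cite{BKRTW} and to fast algorithms for shortest paths~\cite{BDPST}.

The first linear bounds, due to Bonnet, Kim, Reinald, Thomass\'e and Watrigant~\cite{BKRTW} and independently to Przybyszewski~\cite{Prz}, rely on the Marcus--Tardos theorem and are doubly exponential in $d$. Gajarsk\'y, Pilipczuk, Przybyszewski and Toru\'nczyk~\cite{GPPT} treated all first-order definable set systems, using local types. As noted in~\cite{BFLP}, a single-exponential bound is implicit in their work. Bonnet, Foucaud, Lehtil\"a and Parreau~\cite{BFLP} then proved that
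\begin{equation}\label{eq:BFLP}
\nu(d,k)\leqslant (d+2)2^{d+1}k \qquad\text{for all } d\geqslant 0 \text{ and } k\geqslant 1,
\end{equation}
and built bipartite graphs showing that this is tight up to a constant factor for large $k$. Their proof of~\eqref{eq:BFLP} first deletes and adds twins. It then finds a vertex of $X$ whose removal identifies few pairs of neighbourhoods, and concludes by induction.

The shortest later argument we know of is that of Bonamy and Geniet~\cite{BG}, who gave a bound of the same shape in terms of radius-2 merge-width. They pass to a minimal counterexample, in which any two vertices of $X$ are distinguished by many vertices. They then apply two pigeonhole steps and a rank argument at the first merge of two vertices of $X$. More recently, linear neighbourhood complexity was extended to all small hereditary classes~\cite{SZZ}, and exact bounds were found for treewidth and pathwidth~\cite{BeFLP}.

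\paragraph{Our results.}
In Section~\ref{sec:upper} we prove~\eqref{eq:BFLP}, with a slightly better constant, by a direct count (Theorem~\ref{thm:main}). The proofs in~\cite{BFLP,BG} stop the sequence at a single moment, which controls only the removal of one vertex of $X$, so they need an induction or a minimal counterexample. We let each neighbourhood choose its own moment: the first time that one of its elements shares a part with a vertex of $X$ outside it. At that moment the whole neighbourhood has a short description.

Two ingredients come from earlier work. Gajarsk\'y et al.~\cite[Section~6]{GPPT} already attach boundedly many classes of vertices to each of the $|X|-1$ contractions that join two pieces of $X$. They work with local types, in a modified sequence of larger width that keeps $X$ apart from the other vertices. The count of $2^{d+1}$ adjacency patterns within one part appears in~\cite{BFLP}, for a partition whose parts each contain at most one vertex of $X$. Our choice of moment makes that count valid however many vertices of $X$ the parts contain. Stopping a sequence when a property first fails is itself a standard device, called \emph{freezing} in~\cite{BG}.

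The rest of the note is not needed for~\eqref{eq:BFLP}. Proposition~\ref{prop:sharp} halves the bound of~\cite{BFLP}, and Section~\ref{sec:lower} gives a matching construction. Together they show that $\nu(d,k)=(d+2)2^dk-O_d(1)$ for every $d\geqslant 2$. The construction also recovers the bipartite lower bound of~\cite{BFLP}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $N(v)$ is the open neighbourhood of $v$. Two disjoint vertex sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. They are \emph{homogeneous} if they are complete or anticomplete. In a partition of $V(G)$, two distinct parts that are not homogeneous are \emph{red neighbours}. A \emph{contraction} replaces two parts by their union.

A \emph{$d$-sequence} of an $n$-vertex graph $G$ is a sequence $\mathcal P_n,\ldots,\mathcal P_1$ of partitions of $V(G)$ such that:
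\begin{itemize}
\item $\mathcal P_n$ consists of singletons and $\mathcal P_1=\{V(G)\}$;
\item each $\mathcal P_i$ with $i<n$ arises from $\mathcal P_{i+1}$ by one contraction;
\item in each $\mathcal P_i$, every part has at most $d$ red neighbours.
\end{itemize}
The \emph{twin-width} of $G$ is the least $d$ for which such a sequence exists. This is the usual partition form of the definition in~\cite{BKTW}: the black edges, non-edges and red edges of the trigraphs used there are the complete, anticomplete and non-homogeneous pairs of parts. Restricting the partitions shows that taking an induced subgraph does not increase twin-width.

\section{Upper bound on the number of neighbourhoods}\label{sec:upper}

The following theorem implies~\eqref{eq:BFLP}, because $2\leqslant (d+1)2^{d+1}$.

\begin{theorem}\label{thm:main}
Let $G$ be a graph of twin-width at most $d$, and let $X$ be a set of $k\geqslant 1$ vertices of $G$. Then $G$ has at most $(d+1)2^{d+1}(k-1)+2$ distinct $X$-neighbourhoods.
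\end{theorem}

\begin{proof}
Fix a $d$-sequence of $G$, and let $S=N(v)\cap X$ be different from $\emptyset$ and $X$. Call a part \emph{split} if it meets both $S$ and $X\setminus S$. No singleton is split, but $V(G)$ is, so there is a first partition $\mathcal P_i$ in the sequence that has a split part. Its only split part is the one just created, say $Q=A\cup B$. Since $A$ and $B$ are not split, both of them meet $X$, and $S\cap Q$ is $A\cap X$ or $B\cap X$. We specify $S$ by three successive choices.
\begin{enumerate}[(1)]
\item \emph{The contraction that creates $Q$.} It lowers the number of parts meeting $X$. This number goes from $k$ to $1$ and never increases, so there are at most $k-1$ options.
\item \emph{The part $P\in\mathcal P_i$ containing $v$.} If $v\notin Q$, then $v$ has a neighbour and a non-neighbour in $Q$. So $P$ is $Q$ or a red neighbour of $Q$, and there are at most $d+1$ options.
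\item \emph{The set $S\cap R$, for each $R\in\mathcal P_i$ that is $P$ or a red neighbour of $P$.} This set is $A\cap X$ or $B\cap X$ if $R=Q$, and is $\emptyset$ or $R\cap X$ otherwise. So there are at most $2^{d+1}$ options in total.
\end{enumerate}
Every remaining part $R$ is complete or anticomplete to $P$, and accordingly $S\cap R$ is $R\cap X$ or $\emptyset$. Hence the three choices determine $S$. Adding $2$ for the sets $\emptyset$ and $X$ gives the bound.
\end{proof}

When $P\neq Q$, one of the bits in~(3) can be saved.

\begin{proposition}\label{prop:sharp}
For all $d\geqslant 0$ and $k\geqslant 1$, we have $\nu(d,k)\leqslant (d+2)2^{d}(k-1)+2$.
\end{proposition}

\begin{proof}
In the proof above, fix choices (1) and (2) with $P\neq Q$. If $P$ is homogeneous to $A$ or to $B$, this tells us which of $A\cap X$ and $B\cap X$ equals $S\cap Q$, so the choice for $R=Q$ is forced. Otherwise $A$ and $B$ are both red neighbours of $P$ in $\mathcal P_{i+1}$, so $P$ has at most $d-1$ red neighbours in $\mathcal P_i$. In both cases (3) has at most $2^d$ options. Including the case $P=Q$, each contraction in~(1) accounts for at most $d2^d+2^{d+1}=(d+2)2^d$ sets $S$.
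\end{proof}

\section{Lower bound on the number of neighbourhoods}\label{sec:lower}

We now build a graph together with a $d$-sequence, so that all but $O(d)$ of the contractions in~(1) account for exactly $(d+2)2^d$ neighbourhoods each. As in~\cite{BFLP}, the sequence absorbs vertices of $X$ one at a time into a growing part.

\begin{proposition}\label{prop:lower}
Let $d\geqslant 2$ and $k\geqslant 3d$, and put $m=k-3d+1$. There are a graph $G$ of twin-width at most $d$ and a set $X$ of $k$ vertices such that $G$ has at least $(d+2)2^dm$ distinct $X$-neighbourhoods. Moreover, some bipartite induced subgraph of $G$ containing $X$ has at least $d2^{d-1}m$ of them.
\end{proposition}

\begin{proof}
We create the vertices one at a time and store them in \emph{bags}. There are $d$ \emph{left} bags $A,B,L_1,\ldots,L_{d-2}$ and $d$ \emph{right} bags $R_1,\ldots,R_d$. There are also $d$ vertices $u_1,\ldots,u_d$, called \emph{markers}, outside the bags. To \emph{join} a new vertex to a bag is to make it adjacent to all the vertices currently in that bag.

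At the start, $B$ is empty and every other bag holds one vertex; call $x_0$ the one in $A$. The only edges link each $u_j$ to the vertex of $R_j$. For $t=1,\ldots,m$, we perform the following round.
\begin{enumerate}[(a)]
\item Put a new isolated vertex $x_t$ in $B$.
\item For each $j\in\{1,\ldots,d\}$, each $C\in\{A,B\}$ and each $\mathcal F\subseteq\{L_1,\ldots,L_{d-2},R_j\}$, create a vertex adjacent to $u_j$, join it to $C$ and to the bags of $\mathcal F$, and put it in $R_j$.
\item For each $C\in\{A,B\}$ and each $\mathcal F\subseteq\{R_1,\ldots,R_d\}$, create a vertex, join it to $C$ and to the bags of $\mathcal F$, and put it in $C$.
\item Move all the vertices of $B$ to $A$.
\end{enumerate}
Let $G$ be the final graph. Let $X$ consist of the $3d-1$ starting vertices, markers included, and $x_1,\ldots,x_m$. Then $|X|=k$.

Steps (b) and (c) create $d2^d+2^{d+1}=(d+2)2^d$ vertices per round, and we claim that all these vertices have distinct $X$-neighbourhoods. The neighbourhood of such a vertex in $\{x_0,\ldots,x_m\}$ is $\{x_0,\ldots,x_{t-1}\}$ if $C=A$, and $\{x_t\}$ if $C=B$. This reveals $t$ and $C$. The markers reveal whether the vertex comes from (b) or (c), and in the former case they reveal $j$. The starting vertices of the bags other than $A$ and $B$ reveal $\mathcal F$. This proves the claim.

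We next bound the twin-width. At each moment of the construction, partition $V(G)$ into the non-empty bags and singletons, the latter being the markers and the vertices not yet created. We begin with the partition into singletons. Step (a) does not change the partition, while step (d) and each insertion in (b) or (c) is one contraction. At every moment, the following hold in $G$.
\begin{itemize}
\item A vertex not yet created is homogeneous to every bag. Indeed, the current vertices of a bag will still share a bag when that vertex is created.
\item The marker $u_j$ is complete to $R_j$ and anticomplete to the other bags.
\item Two distinct bags on the same side are anticomplete.
\end{itemize}
Thus any two red neighbours are a left bag and a right bag, and every part has at most $d$ red neighbours. After the last round, merge the bags $L_1,\ldots,L_{d-2}$ and the markers into $A$, one at a time. These sets and $A$ are pairwise anticomplete, so red neighbours are still bags on opposite sides. Only $d+1$ parts then remain, and we contract them in any order. This is a $d$-sequence of $G$.

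Finally, keep only $X$ and the vertices created in (b) with $R_j\notin\mathcal F$. There are $d2^{d-1}m$ of the latter. Every remaining edge has exactly one end in a right bag, so the induced subgraph is bipartite.
\end{proof}

For $k\geqslant 6d$ we have $m\geqslant k/2$, so the bipartite graph has at least $d2^{d-2}|X|$ distinct $X$-neighbourhoods. This gives the lower bound of~\cite[Proposition~2]{BFLP}, whose cases $d\leqslant 1$ are witnessed by a single edge.

\section{Conclusion}\label{sec:conclusion}

Describing each neighbourhood at the first contraction where it splits a part proves the bound of~\cite{BFLP} directly. Propositions~\ref{prop:sharp} and~\ref{prop:lower} show that, for $d\geqslant 2$ and $k\geqslant 3d$,
$$(d+2)2^d(k-3d+1)\;\leqslant\;\nu(d,k)\;\leqslant\;(d+2)2^d(k-1)+2.$$
The proofs of the upper bounds never use whether $v$ belongs to its own neighbourhood, so they apply unchanged to closed neighbourhoods.

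We have not determined the exact additive term in $\nu(d,k)$. Nor have we addressed the question in~\cite{BFLP} of the optimal dependence on $d$ for balls of a fixed radius $r\geqslant 2$.

\end{document}
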